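\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}

\title{Transitive Tournament Factors in Digraphs\\ with Low Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czygrinow, DeBiasio, Kierstead and Molla extended the Hajnal--Szemer\'edi theorem to digraphs. If $r$ divides $n$, then minimum total degree $(2-\frac2r)n-1$ forces a factor of transitive tournaments $T_r$ in an $n$-vertex digraph. The standard extremal example has a large independent set. We determine the asymptotic threshold, for every $r$, when the independence number is sublinear. For $r\ge4$ and $\mu>0$ there is $\gamma>0$ such that every large digraph $D$ of order $n$ divisible by $r$ with $\delta(D)\ge(2-\frac4r+\mu)n$ and $\alpha(D)\le\gamma n$ has a $T_r$-factor. In fact it is enough that each vertex has out-degree or in-degree at least $(1-\frac2r+\mu)n$. This contains the theorem of Knierim and Su on clique factors. The same argument shows that the threshold for triangle factors in $K_4$-free graphs with sublinear independence number is $n/6$, the case left open by Balogh, McDowell, Molla and Mycroft.
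\end{abstract}

\section{Introduction}

Let $H$ and $G$ be two graphs or two digraphs. An \emph{$H$-tiling} of $G$ is a family of pairwise vertex-disjoint copies of $H$ in $G$. It is an \emph{$H$-factor} if no vertex is left out. The model result on factors is due to Hajnal and Szemer\'edi~\cite{HS}: when $r$ divides $n$, every $n$-vertex graph of minimum degree at least $(1-\frac1r)n$ has a $K_r$-factor.

This paper concerns the directed form of that theorem. Our digraphs have no loops and at most one arc in each direction between two vertices. We write $\delta(D)$ for the minimum of the \emph{total degree} $d^+(v)+d^-(v)$, and $T_r$ for the transitive tournament on $r$ vertices.

\begin{theorem}[Czygrinow, DeBiasio, Kierstead and Molla~\cite{CDKM}]\label{thm:cdkm}
If $r$ divides $n$, then every $n$-vertex digraph $D$ with $\delta(D)\ge(2-\frac2r)n-1$ has a $T_r$-factor.
\end{theorem}

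The same paper gives a version for the minimum out-degree. Treglown~\cite{Tre} proved an asymptotic version for degree sequences, and Czygrinow, DeBiasio, Molla and Treglown~\cite{CDMT} replaced $T_r$ by an arbitrary tournament when $r\ge4$ and $n$ is large. Theorem~\ref{thm:cdkm} is tight because of a complete digraph in which all arcs inside a set of $n/r+1$ vertices have been deleted. One may therefore hope for a lower threshold when the \emph{independence number} $\alpha(D)$, the largest size of a set spanning no arc, is small.

Questions of this kind belong to Ramsey--Tur\'an theory, which goes back to Erd\H{o}s and S\'os~\cite{ES}. For factors in graphs with $\alpha(G)=o(n)$, Balogh, Molla and Sharifzadeh~\cite{BMS} showed that minimum degree $(\frac12+o(1))n$ forces a triangle factor. After work of Nenadov and Pehova~\cite{NP}, Knierim and Su~\cite{KS} showed that the threshold for $K_r$-factors is $(1-\frac2r+o(1))n$ for every $r\ge4$. See~\cite{CHTY,CHWY,HMWY} for other spanning subgraphs.

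For digraphs the subject is more recent. Wang, Wang and Yan~\cite{WWY} treated factors of transitive triangles, and Zhou and Gao~\cite{ZG1,ZG2} studied factors of oriented cycles in oriented graphs. To our knowledge the threshold for $T_r$-factors was not known for any $r\ge4$. We determine it. Put
\[
\tau_r=\max\Big\{\frac12,\;1-\frac2r\Big\}.
\]

\begin{theorem}\label{thm:total}
For every $r\ge3$ and $\mu>0$ there are $\gamma>0$ and $n_0$ such that the following holds for all $n\ge n_0$ divisible by $r$. Every $n$-vertex digraph $D$ with $\delta(D)\ge(2\tau_r+\mu)n$ and $\alpha(D)\le\gamma n$ has a $T_r$-factor.
\end{theorem}

The case $r=3$ is the subject of~\cite{WWY}, and we claim no novelty for it. Theorem~\ref{thm:total} does not follow by applying the undirected result to a graph derived from $D$. A clique in the underlying graph need not be oriented transitively. The graph of pairs joined in both directions may have minimum degree only about $(1-\frac4r)n$, and it may have large independent sets.

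We prove a stronger statement, in which each vertex needs large degree in just one direction, and this direction may depend on the vertex.

\begin{theorem}\label{thm:dom}
For every $r\ge3$ and $\mu>0$ there are $\gamma>0$ and $n_0$ such that the following holds for all $n\ge n_0$ divisible by $r$. Let $D$ be an $n$-vertex digraph with $\alpha(D)\le\gamma n$ and
\[
\max\{d^+(v),d^-(v)\}\ge(\tau_r+\mu)n\qquad\text{for every vertex }v.
\]
Then $D$ has a $T_r$-factor.
\end{theorem}

Theorem~\ref{thm:dom} implies Theorem~\ref{thm:total}, and it also gives the thresholds for minimum out-degree and minimum semi-degree. Call the digraph obtained from a graph by replacing each edge with two opposite arcs its \emph{double}. For doubles and $r\ge4$, Theorem~\ref{thm:dom} is the theorem of Knierim and Su.

The constant $\tau_r$ is best possible in all these statements, as the doubles of two graphs from~\cite{BMS} show. For the first, take a triangle-free graph on $2n/r+1$ vertices with independence number $o(n)$, which exists by~\cite{Erd}, and join it completely to a clique on the remaining vertices. No $K_r$ has more than two vertices in the triangle-free part, so there is no factor. For the second, take two disjoint cliques of almost equal orders, neither divisible by $r$.

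Our proof also settles an undirected problem. Balogh, McDowell, Molla and Mycroft~\cite{BMMM} found the threshold for triangle factors in $K_s$-free graphs with sublinear independence number for every $s\ge5$. They left open the case $s=4$, and we know of no later solution.

\begin{theorem}\label{thm:k4}
For every $\mu>0$ there are $\gamma>0$ and $n_0$ such that the following holds for all $n\ge n_0$ divisible by $3$. Every $K_4$-free $n$-vertex graph $G$ with $\delta(G)\ge(\frac16+\mu)n$ and $\alpha(G)\le\gamma n$ has a triangle factor.
\end{theorem}

This is again tight (compare~\cite{BMMM}). The Bollob\'as--Erd\H{o}s graph~\cite{BE} is $K_4$-free, has independence number $o(n)$, and consists of two triangle-free parts of size $n$. Each vertex has $(\frac12-o(1))n$ neighbors in the other part. Random subsets of the two parts, of sizes $2n/3+1$ and $n/3-1$, typically induce a graph of minimum degree $(\frac16-o(1))n$, and this graph has no triangle factor.

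The starting point of our proof is the idea of Knierim and Su~\cite{KS}. When the independence number is low, a cluster of a regular partition can host two vertices of a clique, provided one records which pairs have density above $\frac12$. A tile can then be enlarged by trading one of its vertices for an edge. We prove a directed form of this trade, Lemma~\ref{lem:exchange}. To keep the tiles transitive we put the vertices of large out-degree before those of large in-degree, as Treglown does in~\cite{Tre}. This one lemma, used with different averaging arguments, yields both the absorbers and a perfect fractional tiling. In particular we need neither the auxiliary Bollob\'as--Erd\H{o}s blow-up of~\cite{KS} nor a separate treatment of small $r$.

Section~\ref{sec:preliminaries} introduces the reduced multidigraph and proves the embedding and exchange lemmas. In Section~\ref{sec:absorbers} we construct an absorbing set, and in Section~\ref{sec:almost} we find a tiling that covers almost all vertices. The two parts are combined in Section~\ref{sec:finish}.

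\section{Preliminaries}\label{sec:preliminaries}

We prove Theorems~\ref{thm:dom} and~\ref{thm:k4} together. For a digraph $D$ let $V^+$ be the set of vertices with $d^+(v)\ge d^-(v)$, and let $V^-$ be its complement. The \emph{main neighbors} of $v$ are its out-neighbors if $v\in V^+$, and its in-neighbors if $v\in V^-$.

\begin{definition}
An $n$-vertex digraph $D$ is \emph{$(r,\mu)$-admissible} if every vertex has at least $(\theta+\mu)n$ main neighbors, where either
\begin{enumerate}
\item[\textup{(D1)}] $\theta=\tau_r$, or
\item[\textup{(D2)}] $\theta=\frac16$, $r=3$, and $D$ is the double of a $K_4$-free graph.
\end{enumerate}
\end{definition}

For disjoint vertex sets $X,Y$ let $d(X,Y)$ be the number of arcs from $X$ to $Y$ divided by $|X||Y|$. The ordered pair $(X,Y)$ is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|\le\eps$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$.

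We use the following standard form of the directed Regularity Lemma. It is obtained by starting the refinement from $\{V^+,V^-\}$ and moving the few clusters with many irregular partners to $V_0$.

\begin{lemma}[Alon and Shapira~\cite{AS}]\label{lem:reg}
For every $\eps>0$ there is $M$ such that every digraph on $n\ge M$ vertices has a vertex partition $V_0,V_1,\dots,V_k$ with the following properties:
\begin{enumerate}[(i)]
\item $1/\eps\le k\le M$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|=m$;
\item each $V_i$ with $i\in[k]$ is contained in $V^+$ or in $V^-$;
\item for each $i\in[k]$, the pairs $(V_i,V_j)$ and $(V_j,V_i)$ are both $\eps$-regular for all but at most $\eps k$ indices $j\in[k]\setminus\{i\}$.
\end{enumerate}
\end{lemma}

\paragraph{The standard setting.} Given $r\ge3$ and $\mu>0$, take $\beta$ sufficiently small, then $\eps$ sufficiently small, then $M$ from Lemma~\ref{lem:reg}, then $\gamma$ sufficiently small, and finally $n$ sufficiently large. Let $D$ be an $(r,\mu)$-admissible $n$-vertex digraph with $\alpha(D)\le\gamma n$, and fix a partition as in Lemma~\ref{lem:reg}. We call the elements of $[k]$ \emph{clusters}. A cluster $i$ is \emph{positive} if $V_i\subseteq V^+$ and \emph{negative} otherwise. All statements about clusters refer to this setting.

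\medskip
The next definition is the directed version of the reduced multigraph of~\cite{KS}.

\begin{definition}[reduced multidigraph]
For distinct clusters $i,j$ such that $(V_i,V_j)$ is $\eps$-regular, put $w(i,j)=2$ if $d(V_i,V_j)\ge\frac12+\beta$, and $w(i,j)=1$ if $\beta\le d(V_i,V_j)<\frac12+\beta$. In all other cases, including $i=j$, put $w(i,j)=0$. The \emph{deficit} of $i$ at $j$ is
\[
f(i,j)=\begin{cases}2-w(i,j)&\text{if $i$ is positive,}\\ 2-w(j,i)&\text{if $i$ is negative.}\end{cases}
\]
For a vertex $v$ of $D$, let $N_v$ be the set of clusters $i$ such that $v$ has at least $\beta m$ main neighbors in $V_i$.
\end{definition}

\begin{fact}\label{fact:deg}
For every cluster $i$ and every vertex $v$,
\[
\sum_{j}\big(2-f(i,j)\big)>2\theta k\qquad\text{and}\qquad |N_v|>\theta k .
\]
In particular, in case \textup{(D1)},
\begin{equation}\label{eq:def}
\sum_j f(i,j)<\frac{4k}{r}.
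\end{equation}
\end{fact}

\begin{proof}
By symmetry let $i$ be positive. At least $(\theta+\mu)nm$ arcs start in $V_i$. At most $3\eps nm$ of them end in $V_0$, in $V_i$, or in a set $V_j$ for which $(V_i,V_j)$ is irregular. A regular pair has density at most $w(i,j)/2+\beta$. Since $n\ge km$, we get $\sum_jw(i,j)\ge2(\theta+\mu-3\eps-\beta)k$. The bound on $|N_v|$ follows from $(\theta+\mu)n\le|N_v|m+\beta n+\eps n$.
\end{proof}

We next describe the ways in which a transitive tournament may be placed on the clusters. These play the role of the multi-embeddings in~\cite{KS}.

\begin{definition}[pattern]
An \emph{$\ell$-pattern} is a vector $Q\in\{0,1,2\}^k$ with coordinate sum $\ell$ whose support has a linear order such that
\begin{enumerate}[(i)]
\item all positive clusters precede all negative clusters;
\item if $i$ precedes $j$, then $w(i,j)\ge1$;
\item if $i$ precedes $j$ and $Q(i)=Q(j)=2$, then $w(i,j)=2$.
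\end{enumerate}
Such an order is called \emph{valid}, and $\ell$ is the \emph{size} of $Q$.
\end{definition}

We say that $Q$ \emph{contains} the clusters in its support, and that $Q$ lies \emph{inside} a set of clusters if its support does. Let $\e_i$ be the $i$th unit vector. If $Q$ is a pattern containing $i$, then $Q-\e_i$ is a pattern, and the inherited order is valid.

\begin{lemma}[Embedding Lemma]\label{lem:embed}
Let $Q$ be an $\ell$-pattern with $\ell\le r+1$, and fix a valid order. For each cluster $i$ of $Q$ let $U_i\subseteq V_i$ have size at least $\beta^3m$. Then $D$ contains a copy of $T_\ell$ that has exactly $Q(i)$ vertices in each $U_i$ and whose arcs between different clusters follow the given order.
\end{lemma}

\begin{proof}
We process the clusters with $Q(i)=1$ first and those with $Q(i)=2$ afterwards. Each unprocessed cluster has a candidate set, initially $U_i$. A step will keep at least a $\beta/2$ fraction of each candidate set, so these sets always have size at least $\beta^3(\beta/2)^rm\ge(r+1)\eps m$.

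Suppose we are processing $i$. Call a candidate $v$ for $i$ \emph{typical} if the following holds for every other unprocessed cluster $j$: the vertex $v$ is joined, in the direction given by the order, to at least a $d-\eps$ fraction of the candidates for $j$, where $d$ is the density in that direction. By regularity all but at most $r\eps m$ candidates are typical. So there are at least $\eps m>\gamma n$ typical ones.

If $Q(i)=1$, choose a typical vertex and restrict the remaining candidate sets to its neighbors in the required directions. This keeps at least a $\beta-\eps$ fraction of each. If $Q(i)=2$, use $\alpha(D)\le\gamma n$ to choose an arc between two typical vertices. All unprocessed clusters now have multiplicity $2$, so the relevant densities are at least $\frac12+\beta$. Hence the common neighbors of the two vertices form at least a $2\beta-2\eps$ fraction of each remaining candidate set, and we restrict to these.
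\end{proof}

For a pattern $Q$ and a cluster $y$ write
\[
f(Q,y)=\sum_iQ(i)f(i,y)\qquad\text{and}\qquad f(y,Q)=\sum_iQ(i)f(y,i).
\]
These two numbers may be very different. The next lemma lets us enlarge $Q$ as soon as either is small.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $Q$ be a pattern and let $y$ be a cluster with $f(Q,y)\le3$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $Q(y)=0$ and $Q+\e_y$ is a pattern;
\item there is a cluster $z$ with $Q(z)=1$ and $f(z,y)=2$ such that $Q-\e_z+2\e_y$ is a pattern.
\end{enumerate}
The same is true if $f(y,Q)\le3$, with $f(y,z)$ in place of $f(z,y)$.
\end{lemma}

\begin{proof}
Fix a valid order of $Q$. If $f(Q,y)\le3$, place $y$ after the positive clusters and before the negative ones, and put $g(i)=f(i,y)$. If instead $f(y,Q)\le3$, place $y$ first when it is positive and last when it is negative, and put $g(i)=f(y,i)$. In both cases positive clusters still precede negative ones. Moreover $g(i)=2-w(i,y)$ for $i$ before $y$, $g(i)=2-w(y,i)$ for $i$ after $y$, and $\sum_iQ(i)g(i)\le3$.

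Note that $g(y)=2$. So if $g(i)\le1$ for every cluster $i$ of $Q$, then (a) holds. Otherwise exactly one cluster $z$ of $Q$ has $g(z)=2$, where possibly $z=y$, and $Q(z)=1$. All other clusters of $Q$ have $g(i)\le1$, and those with $Q(i)=2$ have $g(i)=0$. Deleting $z$ and giving $y$ multiplicity $2$ therefore yields (b).
\end{proof}

Both alternatives increase the size by one, and neither affects a cluster of multiplicity $2$. Averaging~\eqref{eq:def} shows that in case (D1),
\begin{equation}\label{eq:avg}
\text{for every pattern $Q$ of size at most $r$ there is a cluster $y$ with $f(Q,y)\le3$.}
\end{equation}

In case (D2) the reduced multidigraph is much simpler. Here $w$ is symmetric and all clusters are positive. Let $R$ be the graph on $[k]$ whose edges are the pairs with $w(i,j)\ge1$. For every edge $ij$ of $R$, the vector $2\e_i+\e_j$ is a $3$-pattern.

\begin{fact}\label{fact:k4}
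In case \textup{(D2)} the graph $R$ is connected and $\delta(R)>k/3$.
\end{fact}

\begin{proof}
By Lemma~\ref{lem:embed} there is no $4$-pattern. So $w$ never takes the value $2$, and $R$ is triangle-free. Fact~\ref{fact:deg} now gives $\delta(R)>k/3$. The ends of an edge have disjoint neighborhoods, so every component has more than $2k/3$ vertices.
\end{proof}

\section{Absorbers}\label{sec:absorbers}

We follow the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Call a vertex set \emph{tileable} if it induces a digraph with a $T_r$-factor.

\begin{definition}
Let $D$ be an $n$-vertex digraph.
\begin{itemize}
\item A set $A$ is \emph{$\xi$-absorbing} if $A\cup L$ is tileable for every $L\subseteq V(D)\setminus A$ such that $|L|\le\xi n$ and $r$ divides $|A|+|L|$.
\item A \emph{connector} for two distinct vertices $u,v$ is a set $C\subseteq V(D)\setminus\{u,v\}$ such that $C\cup\{u\}$ and $C\cup\{v\}$ are both tileable.
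\item $D$ is \emph{$(\rho,t)$-linked} if for any distinct $u,v$ and any set $W$ of at most $\rho n$ vertices, there is a connector for $u,v$ of size at most $t$ that is disjoint from $W$.
\end{itemize}
\end{definition}

Connectors go back to Lo and Markstr\"om~\cite{LM}, and the diamond paths of~\cite{KS} are examples. They can be concatenated. If $C$ is a connector for $u,x$ and $C'$ is one for $x,v$, and the sets $C$, $C'$, $\{u\}$, $\{x\}$, $\{v\}$ are disjoint, then $C\cup\{x\}\cup C'$ is a connector for $u,v$.

For graphs, the next lemma is essentially due to Nenadov and Pehova~\cite{NP}; see also~\cite{HMWY}. Their argument works unchanged for digraphs, and we include it for completeness.

\begin{lemma}\label{lem:absorb}
For all $r\ge3$, $t\in\mathbb N$ and $\rho,\phi\in(0,1)$ there is $\xi>0$ such that, for $n$ sufficiently large, every $(\rho,t)$-linked $n$-vertex digraph has a $\xi$-absorbing set of size at most $\phi n$.
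\end{lemma}

The proof uses Montgomery's template.

\begin{lemma}[Montgomery~\cite{Mon}]\label{lem:template}
For every sufficiently large $h$ there is a bipartite graph of maximum degree at most $100$ with sides $X$ and $Y\cup Z$, where $Y\cap Z=\emptyset$, $|X|=3h$ and $|Y|=|Z|=2h$, such that for every $Z'\subseteq Z$ of size $h$ there is a perfect matching between $X$ and $Y\cup Z'$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
An $(r-1)$-set \emph{completes} a vertex $v$ if together with $v$ it spans a $T_r$. A connector for $v$ and any other vertex contains such a set. Hence every vertex is completed by $\lfloor\rho n/r\rfloor$ pairwise disjoint sets.

Let $S$ be an $r$-set and let $|W|\le\rho n/2$. Choose a copy $K$ of $T_r$ outside $S\cup W$, match its vertices to those of $S$, and choose disjoint connectors for the $r$ pairs outside $S\cup W\cup K$. The union $A_S$ of $K$ and these connectors has size at most $r(t+1)$, and both $A_S$ and $A_S\cup S$ are tileable. We call $A_S$ an \emph{absorber} for $S$.

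Put $p=\min\{\rho,\phi\}/(2000r(t+1))$, $\zeta=p^{r-1}\rho/(2r)$ and $\xi=\zeta/(3r)$. Select each vertex independently with probability $p$. By Chernoff's inequality there is a set $Z$ with $pn/2\le|Z|\le2pn$ such that every vertex of the digraph is completed by at least $\zeta n$ disjoint subsets of $Z$. Let $b=\lfloor\zeta n/2\rfloor$ and $h=|Z|-b$, so $h\ge b$.

Take the template of Lemma~\ref{lem:template}. Keep only $h+b$ vertices of its part $Z$ and identify them with our set $Z$. Identify $Y$ with $2h$ further vertices of the digraph. For the elements $x\in X$ choose disjoint $(r-1)$-sets $S_x$ outside $Y\cup Z$. For each remaining edge $xy$ of the template choose an absorber $A_{xy}$ for $S_x\cup\{y\}$, disjoint from everything chosen before. The union $A$ of all these sets has size at most $606r(t+1)pn\le\min\{\rho,\phi\}n/2$, so the choices are possible. Also $|A|\equiv(h+b)+2h+3h(r-1)\equiv b\pmod r$.

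Now let $L$ be as in the definition of a $\xi$-absorbing set. Then $b-(r-1)|L|$ is nonnegative and divisible by $r$. Greedily complete the vertices of $L$ by disjoint subsets of $Z$. Then choose further disjoint copies of $T_r$ inside $Z$ until exactly $b$ vertices of $Z$ have been used. Both steps are possible because $b<\zeta n$. Let $Z'$ be the set of the remaining $h$ vertices of $Z$, and take a perfect matching between $X$ and $Y\cup Z'$. Tile $A_{xy}\cup S_x\cup\{y\}$ for each edge $xy$ of this matching, and tile $A_{xy}$ for every other edge. This gives a $T_r$-factor on $A\cup L$.
\end{proof}

\subsection{Finding connectors}

To apply Lemma~\ref{lem:absorb} we need the following.

\begin{lemma}\label{lem:linked}
For every $r\ge3$ and $\mu>0$ there are $\rho,\gamma>0$ and $t,n_0$ such that every $(r,\mu)$-admissible digraph $D$ on $n\ge n_0$ vertices with $\alpha(D)\le\gamma n$ is $(\rho,t)$-linked.
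\end{lemma}

We first prove two statements about patterns. The first will take us from an arbitrary vertex to a cluster, and the second from one cluster to another.

\begin{lemma}\label{lem:start}
\leavevmode
\begin{enumerate}[(i)]
\item For every vertex $v$ there are an $r$-pattern $Q$ and a cluster $j$ such that $Q(j)=1$ and $Q-\e_j$ lies inside $N_v$.
\item For every cluster $j$ there is an $r$-pattern $Q$ with $Q(j)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (D2), the set $N_v$ is nonempty and $R$ has no isolated vertex. So both parts hold with $Q=2\e_i+\e_j$ for a suitable edge $ij$ of $R$. Now assume (D1).

For (ii), start with $2\e_j$ and apply~\eqref{eq:avg} and Lemma~\ref{lem:exchange} until the size is $r+1$. The multiplicity of $j$ is still $2$, and we subtract $\e_j$.

For (i), let $P$ be a largest pattern inside $N_v$ among those of size at most $r$, and let $\ell$ be its size. Suppose first that $\ell=r$. If some cluster has multiplicity $1$ in $P$, we take $Q=P$. Otherwise~\eqref{eq:avg} gives a cluster $y$ for which alternative (a) of Lemma~\ref{lem:exchange} holds. We then take $j=y$ and $Q=P+\e_y-\e_i$, where $i$ is any cluster of $P$.

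Now let $\ell<r$. By maximality and Lemma~\ref{lem:exchange}, every $y\in N_v$ has $f(P,y)\ge4$. Write $|N_v|=(1-c)k$, so that $c<2/r$ by Fact~\ref{fact:deg}. Then~\eqref{eq:def} gives
\[
0\le\sum_{y\notin N_v}f(P,y)<\frac{4\ell k}{r}-4(1-c)k .
\]
It follows that $\ell>(1-c)r>r-2$, so $\ell=r-1$. The right-hand side is then $4(c-\frac1r)k$, which is less than $2ck$. There are $ck$ clusters outside $N_v$, so one of them, say $j$, has $f(P,j)\le1$. This excludes alternative (b), and hence $Q=P+\e_j$ is as required.
\end{proof}

Let $\Lambda$ be the graph on $[k]$ in which distinct clusters $i,j$ are adjacent if there are $r$-patterns $Q,Q'$ with $Q-\e_i=Q'-\e_j$. In the language of Keevash and Mycroft~\cite{KM}, the edges of $\Lambda$ are transferrals. They were used for Ramsey--Tur\'an tilings in~\cite{HMWY}.

\begin{lemma}\label{lem:conn}
The graph $\Lambda$ is connected.
\end{lemma}

\begin{proof}
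In case (D2) the patterns $2\e_i+\e_j$ and $\e_i+2\e_j$ show that $R\subseteq\Lambda$, and we are done by Fact~\ref{fact:k4}.

Assume (D1), and suppose that $\Lambda$ is disconnected. Call a pattern \emph{split} if it meets more than one component. No $(r+1)$-pattern $P$ is split, because for any two of its clusters $i,j$ the patterns $P-\e_j$ and $P-\e_i$ make $ij$ an edge of $\Lambda$.

We first find a split $r$-pattern. Let $X$ be a component with $|X|\le k/2$ and let $i\in X$. By Fact~\ref{fact:deg} we have $\sum_j(2-f(i,j))>k$, so some $j\notin X$ has $f(i,j)\le1$. Then $2\e_i+\e_j$ is a pattern, with $i$ first if it is positive and last if it is negative. Let $Q$ be a largest pattern of size at most $r$ with $Q(i)=2$ and $Q(j)\ge1$, and let $\ell$ be its size. Suppose that $\ell<r$. We count the deficit of $j$ one extra time, and~\eqref{eq:def} gives
\[
\sum_y\big(f(Q,y)+f(j,y)\big)<\frac{4(\ell+1)k}{r}\le4k .
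\]
So some $y$ has $f(Q,y)+f(j,y)\le3$. This forces $f(j,y)\le1$. Hence Lemma~\ref{lem:exchange} enlarges $Q$ without removing $j$ or changing the multiplicity of $i$, a contradiction. Thus $Q$ is a split $r$-pattern.

Apply~\eqref{eq:avg} and Lemma~\ref{lem:exchange} to $Q$ once more. Alternative (a) would give a split $(r+1)$-pattern, so (b) holds for some $y$ and $z$. The $(r+1)$-pattern $Q-\e_z+2\e_y$ is not split, so $Q-\e_z$ lies inside the component of $y$. Moreover $Q$ and $Q-\e_z+\e_y$ are both $r$-patterns, so $z$ is equal or adjacent to $y$. Hence $Q$ is not split, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linked}]
We work in the standard setting, with $\rho=\beta^3/M$ and $t=3Mr^2$. Call a vertex set \emph{small} if its size is at most $2\rho n$. Since $m\ge n/(2M)$, a small set has at most $4\beta^3m$ vertices. Say that a vertex $v$ is \emph{attached} to the cluster $j$ if at least $2m/3$ vertices $x\in V_j$ have the following property: for every small set, the pair $v,x$ has a connector of size $r-1$ avoiding that set.

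We use the following criterion. Let $Q$ be an $r$-pattern with $Q(j)=1$, and fix a valid order. For each other cluster $i$ of $Q$ let $S_i\subseteq V_i$ have size at least $\beta m/2$. Suppose that $v$ forms a $T_r$ with every copy of $T_{r-1}$ that avoids $v$ and is placed in the sets $S_i$ according to $Q-\e_j$ and the given order. Then $v$ is attached to $j$.

Indeed, by regularity all but at most $r\eps m$ vertices $x\in V_j$ have at least $\beta^2m/4$ neighbors in each $S_i$, in the direction given by the order. For such a vertex $x\ne v$, remove $v$ and the given small set from these neighborhoods, and apply Lemma~\ref{lem:embed} to $Q-\e_j$. The resulting copy of $T_{r-1}$ is a connector for $v,x$.

The criterion has two consequences.
\begin{itemize}
\item \emph{Every vertex $v$ is attached to some cluster.} Take $Q$ and $j$ from Lemma~\ref{lem:start}(i), and let $S_i$ be the set of main neighbors of $v$ in $V_i$. Then $v$ serves as the source or the sink of the copy of $T_r$.
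\item \emph{For every cluster $j$, the set $V_j'$ of vertices of $V_j$ attached to $j$ has size at least $m/2$.} Take $Q$ from Lemma~\ref{lem:start}(ii). All but at most $r\eps m$ vertices $v\in V_j$ have at least $\beta m/2$ neighbors, in the direction given by the order, in each other cluster of $Q$. Use these neighborhoods as the sets $S_i$.
\end{itemize}
If two distinct vertices are attached to the same cluster, then at least $m/3$ vertices $x$ are good for both. By concatenation,
\begin{equation}\label{eq:same}
\parbox{0.8\textwidth}{two distinct vertices attached to the same cluster have a connector of size $2r-1$ avoiding any given set of at most $2\rho n-2r$ vertices.}
\end{equation}

Now let $u\ne v$ and $|W|\le\rho n$. By Lemma~\ref{lem:conn} there is a path $i_0i_1\dots i_p$ in $\Lambda$, with $0\le p<k$, such that $u$ is attached to $i_0$ and $v$ to $i_p$. If $p=0$ we are done by~\eqref{eq:same}. Otherwise we choose each copy and connector below so that it avoids $W$, $u$, $v$ and everything chosen before. At most $t$ vertices are chosen in total, so this is always possible.

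For each $h\in[p]$ take $r$-patterns $Q,Q'$ with $Q-\e_{i_{h-1}}=Q'-\e_{i_h}$. Embed them into the sets $V_i'$ by Lemma~\ref{lem:embed}, obtaining copies $K$ and $K'$ of $T_r$. Fix $a_h\in K\cap V_{i_{h-1}}$ and $b_h\in K'\cap V_{i_h}$. The sets $K\setminus\{a_h\}$ and $K'\setminus\{b_h\}$ can be matched into $r-1$ pairs, each within one cluster. Give each pair a connector by~\eqref{eq:same}, and let $C_h$ be the union of these connectors with $K\setminus\{a_h\}$ and $K'\setminus\{b_h\}$. Then $C_h$ is a connector for $a_h,b_h$. To tile $C_h\cup\{a_h\}$, use $K$, and tile each of the $r-1$ connectors together with its vertex of $K'$. The set $C_h\cup\{b_h\}$ is tiled symmetrically.

Finally, each of the pairs $(u,a_1),(b_1,a_2),\dots,(b_p,v)$ consists of two vertices attached to a common cluster, and so has a connector by~\eqref{eq:same}. Concatenating along $u,a_1,b_1,\dots,a_p,b_p,v$ gives a connector for $u,v$ that avoids $W$ and has size at most $p(2r^2+r)+2r\le t$.
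\end{proof}

\section{Almost Spanning Structure}\label{sec:almost}

It remains to cover all but a small fraction of the vertices.

\begin{lemma}\label{lem:almost}
For every $r\ge3$ and $\mu,\xi>0$ there are $\gamma>0$ and $n_0$ such that every $(r,\mu)$-admissible digraph $D$ on $n\ge n_0$ vertices with $\alpha(D)\le\gamma n$ has a $T_r$-tiling covering all but at most $\xi n$ vertices.
\end{lemma}

We solve the corresponding fractional problem on the clusters and then transfer the solution to $D$.

\begin{definition}
A \emph{fractional tiling} assigns a weight $x_Q\ge0$ to each $r$-pattern $Q$ so that $\sum_Qx_QQ(i)\le1$ for every cluster $i$. It is \emph{perfect} if equality holds for every $i$.
\end{definition}

\begin{lemma}\label{lem:frac}
There is a perfect fractional tiling.
\end{lemma}

For (D1) the argument is a fractional and directed version of the enlargement step of~\cite{KS}. The idea of spreading a tile of size $r+1$ over tiles of size $r$ comes from~\cite{Tre}.

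\begin{proof}
Assume (D1). Take a fractional tiling that maximizes $\sum_Qx_Q$. Let $u(i)=1-\sum_Qx_QQ(i)$ be the unused weight at $i$, and put $U=\{i:u(i)>0\}$ and $\sigma=\sum_iu(i)$. Then $r\sum_Qx_Q=k-\sigma$. Suppose that $\sigma>0$.

We first find a cluster of $U$ that spends much of its deficit on the unused weight. Let $P$ be a largest pattern inside $U$. Its size is less than $r$, since otherwise we could increase the weight of an $r$-pattern inside $U$. By Lemma~\ref{lem:exchange}, every $y\in U$ has $f(P,y)\ge4$. Hence $\sum_yu(y)f(P,y)\ge4\sigma$, and some cluster $i$ of $P$ satisfies $\sum_yu(y)f(i,y)\ge4\sigma/r$. By~\eqref{eq:def},
\[
\sum_Qx_Q\,f(i,Q)=\sum_y\big(1-u(y)\big)f(i,y)<\frac{4(k-\sigma)}{r}=4\sum_Qx_Q .
\]
So some $Q$ with $x_Q>0$ has $f(i,Q)\le3$. The second form of Lemma~\ref{lem:exchange} gives an $(r+1)$-pattern $Q'$ with $Q'\le Q+2\e_i$ in every coordinate.

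Let $\eta=\min\{x_Q,u(i)/2\}>0$. Decrease the weight of $Q$ by $\eta$. For each cluster $j$ of $Q'$, increase the weight of $Q'-\e_j$ by $\eta Q'(j)/r$. Since
\[
\sum_j\frac{Q'(j)}{r}\,(Q'-\e_j)=Q'\le Q+2\e_i ,
\]
the result is again a fractional tiling. Its total weight has grown by $\eta/r$, a contradiction.

Now assume (D2), and suppose that there is no perfect fractional tiling. By Farkas' lemma there are real numbers $y_1,\dots,y_k$ with negative sum such that $2y_i+y_j\ge0$ whenever $ij$ is an edge of $R$. Let $y_i=-a<0$ be the smallest of them. By Fact~\ref{fact:k4}, more than $k/3$ clusters $j$ have $y_j\ge2a$, and all others have $y_j\ge-a$. So the sum is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Work in the standard setting with $\eps\le\beta\le\xi/3$, and take a perfect fractional tiling. For each $r$-pattern $Q$ in turn, use Lemma~\ref{lem:embed} to choose $\lfloor(1-\beta)x_Qm\rfloor$ copies of $T_r$ placed according to $Q$, each disjoint from all earlier copies. At least $\beta m$ vertices of every cluster stay unused throughout, so the lemma always applies. There are at most $3^M$ patterns. Hence the copies cover at least $(1-\beta)km-3^Mr\ge(1-\xi)n$ vertices.
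\end{proof}

\section{Finishing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorems~\ref{thm:dom} and~\ref{thm:k4}]
The digraph in Theorem~\ref{thm:dom} is $(r,\mu)$-admissible, and the double of the graph in Theorem~\ref{thm:k4} is $(3,\mu)$-admissible. So it suffices to find a $T_r$-factor in an $(r,\mu)$-admissible $n$-vertex digraph $D$ with $r\mid n$ and $\alpha(D)\le\gamma n$. We may assume that $\mu<1$.

Take $\rho$ and $t$ from Lemma~\ref{lem:linked}, and take $\xi$ from Lemma~\ref{lem:absorb} with $\phi=\mu/2$. Choose $\gamma$ so that Lemma~\ref{lem:linked} applies with $\gamma$, and Lemma~\ref{lem:almost}, for the parameters $r$, $\mu/2$ and $\xi$, applies with $2\gamma$. Let $n$ be large.

By Lemmas~\ref{lem:linked} and~\ref{lem:absorb}, $D$ has a $\xi$-absorbing set $A$ with $|A|\le\mu n/2$. The digraph $D'=D-A$ is $(r,\mu/2)$-admissible, and $\alpha(D')\le2\gamma|V(D')|$. By Lemma~\ref{lem:almost} it has a $T_r$-tiling whose set $L$ of uncovered vertices has size at most $\xi n$. Since $r$ divides $n$, it divides $|A|+|L|$. Hence $A\cup L$ is tileable, and the two tilings together form a $T_r$-factor of $D$.
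\end{proof}

Theorem~\ref{thm:total} follows from Theorem~\ref{thm:dom} with $\mu/2$ in place of $\mu$, because $\max\{d^+(v),d^-(v)\}\ge\delta(D)/2$ for every vertex $v$.

\section{Final Remarks}

For $r\ge4$, a low independence number doubles the number of arcs that may be missing at each vertex in Theorem~\ref{thm:cdkm}, from about $2n/r$ to about $4n/r$. As in the undirected case, this has a consequence for random perturbations. If $C$ is large in terms of $\gamma$, then a random digraph with arc probability $C/n$ has independence number at most $\gamma n$ with high probability. So when $r$ divides $n$, adding $O(n)$ random arcs to any digraph that satisfies the degree condition of Theorem~\ref{thm:dom} creates a $T_r$-factor with high probability.

Our proof relies on the tile being transitive, and this assumption cannot simply be dropped. Take two complete digraphs of almost equal orders, neither divisible by $r$, and add all arcs from the first to the second. This digraph has independence number $1$ and minimum total degree $\frac32n-O(1)$, and it has no $T$-factor for any strongly connected tournament $T$ on $r$ vertices. For $3\le r\le7$ we have $\frac32>2\tau_r$, so in this range the threshold depends on the tournament. Without a condition on the independence number it does not, once $r\ge4$~\cite{CDMT}. For $r\ge8$ the example is no longer an obstruction.

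\begin{question}
Let $r\ge8$. Does Theorem~\ref{thm:total} remain true when $T_r$ is replaced by an arbitrary tournament on $r$ vertices?
\end{question}

Both examples showing that $\tau_r$ is optimal consist of pairs of opposite arcs. In oriented graphs such pairs are forbidden, and the degree condition of Theorem~\ref{thm:total} cannot hold. This leads to a different problem.

\begin{question}
For $r\ge4$, what minimum semi-degree forces a $T_r$-factor in an $n$-vertex oriented graph with independence number $o(n)$, where $r$ divides $n$?
\end{question}

\end{document}
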